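\documentclass[prl,twocolumn,aps,amsmath,amssymb,10pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\Oloc{\Omega_{\rm loc}}
\newcommand\re{\,\mathrm{Re}\,}
\newcommand\im{\,\mathrm{Im}\,}
\def\w{\omega}
\def\n{\mathbf{n}}
\def\C{\mathbf{C}}
\def\X{\mathbf{X}}

\begin{document}

\title{Locking a Molecule at the Rotational Sound Barrier at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Second-order perturbation theory predicts that a molecule spun by an optical centrifuge in a superfluid meets a rotational sound barrier, beyond which it is again a stable quasiparticle.
We treat the same model without expanding in the molecule--bath interaction.
An exact inequality, valid for every coupling, drive and temperature, bounds the co-rotating alignment by the ratio of the trap depth to a radiation torque fixed by the bath spectrum.
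Conversely, an explicit error bound on the quantum dynamics shows that a semiclassical rotor can be carried through the barrier when this ratio exceeds one, and on past the harmonic frequency of the trap.
The dressing energy does not displace the barrier.
Finally, we obtain closed-form stability boundaries for the locked molecule and prove that a gapless bath of finite bandwidth has a second barrier, where it amplifies the molecular libration at any coupling strength.
For helium, this second barrier overlaps the regime previously identified as stable.
\end{abstract}

\maketitle

A molecule inside a helium nanodroplet rotates almost without friction~\cite{Grebenev1998}. Its spectrum is well described by the angulon, a rotor that carries a cloud of superfluid excitations~\cite{Schmidt2015,Lemeshko2017}. How this frictionless motion ends at high speed has become an experimental question. Optical centrifuges hold the molecular axis along a rotating laser polarisation~\cite{Karczmarek1999,Villeneuve2000}, and they have recently spun solvated molecules at up to 40~GHz~\cite{MacPhail2026a,MacPhail2026b}.

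The theory of faster rotation is due to Coquinot \emph{et al.}~\cite{Coquinot2026}. From a one-loop self-energy, they found that the pendular ground state broadens when twice the rotation frequency matches a bath excitation, and named this the rotational sound barrier. In their dynamical diagram the barrier is displaced by the bath-induced energy shift, a stable quasiparticle follows it, and the molecule is released near the harmonic frequency of the trap. A linewidth, however, does not tell whether the molecule keeps following the field. Answering this requires the reaction of the emitted wave on the rotor to all orders. The strong-coupling angulon theories of Refs.~\cite{Schmidt2016,Zeng2023,Cappellaro2025} are variational and contain no centrifuge.

Several relevant mechanisms are known from other settings. The drag on an impurity with a prescribed straight or circular path in a condensate follows from linear response~\cite{Astrakharchik2004,Kovalev2026}, and a classical particle coupled to a wave field feels a friction that peaks at finite speed~\cite{Bruneau2002}. A supersonic oscillator can excite itself while radiating. This anomalous Doppler effect~\cite{Ginzburg1996} can make a detector orbiting in a condensate dynamically unstable~\cite{Marino2020}. In optics, comparing the injected power with the coherently radiated power limits the response of scatterers~\cite{Miller2016} and sharpens the second law for driven systems~\cite{Schrauwen2025}.

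In this Letter, we build on these ideas to obtain non-perturbative results for the centrifuged molecule. We find the trap depth needed to hold it at the barrier, prove that this depth suffices in the semiclassical limit, and determine when the locked motion is stable. All derivations are analytical and are given in the Supplemental Material (SM).

We use the model of Ref.~\cite{Coquinot2026}. With $\hbar=k_{\rm B}=1$, its lab-frame Hamiltonian is
\begin{align}
H(t)={}&B\mathbf J^2-V\sin^2\theta\cos^2[\phi-\Theta(t)]+\sum_{k\mu}\w_k b^\dagger_{k\mu}b_{k\mu}\nonumber\\
&+\sum_{k\mu}U_2(k)\left[Y_{2\mu}(\theta,\phi)\,b_{k\mu}+\mathrm{h.c.}\right].
\label{H}
\end{align}
Here $V$ is the trap depth, and the polarisation angle is $\Theta=\Omega t$ with $\Omega>0$ unless stated otherwise. The moment of inertia is $I=1/2B$, and the harmonic frequency of the trap is $\Oloc=2\sqrt{BV}$. The bath enters through
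\beq
\rho(\w)=\frac{5}{4\pi}\sum_k U_2(k)^2\,\delta(\w-\w_k).
\eeq
We assume that $\int\rho\,d\w$ and the static dressing energy $E_{\rm p}=\int\rho\,d\w/\w$ are finite, but not that they are small. A molecule forced to rotate rigidly would feel the radiation torque
\beq
\tau(\Omega)=\frac{3\pi}{2}\rho(2\Omega),\qquad \tau(-\Omega)=-\tau(\Omega).
\label{tau}
\eeq

We first ask how well the real molecule can follow the field. Let $a$ be the long-time average of $\langle\sin^2\theta\,e^{2i(\Omega t-\phi)}\rangle$, or any limit point of that average. It gives the amplitude and phase of the alignment signal at frequency $2\Omega$. A perfectly locked molecule lagging by an angle $\delta$ has $a=e^{2i\delta}$. The mean power drawn from the centrifuge is $P=\Omega V\im a$. If $\rho$ is continuous at $2\Omega$, then (see SM Sec.~1)
\beq
P=\Omega V\im a\;\geq\;\Omega\,\tau(\Omega)\,|a|^2 .
\label{main}
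\eeq
This holds for all $B$, $V$ and coupling strengths, at any temperature, and for every initial state of finite free energy. It remains true if channels $\lambda\neq2$ are added to Eq.~\eqref{H}. It confines $a$ to a disc of diameter $V/\tau$, so that
\beq
|a|\leq\frac{V}{\tau(\Omega)},\qquad P\leq\frac{\Omega V^2}{\tau(\Omega)}.
\label{disc}
\eeq
Full locking therefore cannot be sustained where $\tau(\Omega)>V$. At strong coupling the absorbed power falls at least as fast as $U_2^{-2}$, whereas the golden rule has it grow as $U_2^2$.

Equation~\eqref{main} also fixes the position of the barrier. Consider a bath at zero temperature with a gap $\w_{\min}$. For $2\Omega<\w_{\min}$, Landau's argument gives $P=0$ at any coupling (see SM Sec.~1). As soon as $\rho(2\Omega)>0$, any nonzero $a$ costs a positive power. Dissipation by a co-rotating molecule thus starts at the bare resonance $2\Omega=\w_{\min}$, however large the dressing energy.

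For CS$_2$ in helium, a rough evaluation of Eq.~\eqref{tau} gives $\tau\sim50$~GHz on the phonon branch (see SM Sec.~1). This is comparable to the depth $V\approx70$~GHz implied by the parameters of Ref.~\cite{MacPhail2026b}. Moreover, $\rho$ has an inverse-square-root singularity at the roton energy $\Delta$, unless $U_2$ vanishes there. For undamped rotons, Eq.~\eqref{disc} then forces $|a|$ to zero at least as fast as $\sqrt{2\Omega-\Delta}$ when $2\Omega\to\Delta^+$, at every laser intensity.

We now turn to the converse and allow an arbitrary protocol $\Theta(t)$. Define the memory kernel and its transform,
\begin{align}
\kappa(t)&=3\int d\w\,\rho(\w)\sin\w t,\nonumber\\
\Pi(z)&=\int_0^\infty\! dt\,\kappa(t)e^{izt}=3\int d\w\,\frac{\w\rho(\w)}{\w^2-z^2}.
\end{align}
Real arguments are approached from above, so $\im\Pi(2\Omega)=\tau(\Omega)$. Let $\phi_c(t)$ be a planar trajectory, prescribed for $t<0$, that solves for $t\geq0$
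\begin{align}
I\ddot\phi_c&=V\sin2\delta-\im Q,\qquad \delta=\Theta-\phi_c,\label{cl}\\
Q(t)&=\int_0^\infty ds\,\kappa(s)\,e^{2i[\phi_c(t)-\phi_c(t-s)]}.\nonumber
\end{align}
Prepare the rotor in the pendular ground state moving with $\phi_c$. Prepare the bath at temperature $T$, displaced by the wake of the prescribed past. For a molecule initially at rest, this wake is the static dressing cloud.

Let $\gamma$ be the angle between the molecular axis and the classical direction, and let $\varepsilon=\sqrt{B/V}\leq1$. The exact quantum evolution then obeys (see SM Sec.~2)
\beq
\langle\sin^2\gamma\rangle_t^{1/2}\leq\left(y_0+\sqrt{15}\,\varepsilon g_T\,t\right)e^{2\varepsilon\int_0^t\Lambda(s)ds},
\label{error}
\eeq
where
\begin{align}
y_0^2&=\left(\Oloc+\tfrac12|\dot\phi_c(0)|+3B\right)/V,\nonumber\\
g_T^2&=\textstyle\int d\w\,\rho(\w)\coth(\w/2T),\nonumber\\
\Lambda(t)&=2V\sin^2\delta+|Q|+\Pi(0)+I|\ddot\phi_c|+\textstyle\int_0^t|\kappa|.\nonumber
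\end{align}
Consider the semiclassical limit $\varepsilon\to0$ with $B\propto\varepsilon$ and $V,\rho\propto1/\varepsilon$. This leaves $\Oloc$, $\tau/V$ and Eq.~\eqref{cl} unchanged, while the coupling $g_T$ becomes arbitrarily large compared with the level spacing. The right-hand side of Eq.~\eqref{error} is nevertheless of order $\sqrt\varepsilon$ at any fixed time, so Eq.~\eqref{cl} becomes exact.

At constant frequency, Eq.~\eqref{cl} has a locked solution with
\beq
\sin2\delta=\tau(\Omega)/V .
\label{lag}
\eeq
It exists precisely when $V\geq\tau(\Omega)$, and it turns Eq.~\eqref{main} into an equality. The threshold is thus the same from both sides.

Equation~\eqref{cl} also supplies a crossing protocol: choose a ramp $\phi_c(t)$ starting from rest and solve for $\delta(t)$. If $\kappa$ is integrable and $V$ exceeds the maximum of $\tau$ over the swept range, this is possible for every sufficiently slow ramp. The semiclassical molecule then follows with vanishing error, whatever the final frequency. The scale $\Oloc$ of Ref.~\cite{Coquinot2026} marks where the co-rotating state stops having the lowest lab-frame energy. As in the gas phase~\cite{Karczmarek1999,Villeneuve2000}, it does not limit the attainable frequency.

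The spectral line can also be summed to all orders. Let $G(t)$ be the zero-temperature Green's function of the rotating-frame ground state of the rotor, whose bare energy is $\mathcal E_0$. Then (see SM Sec.~3)
\beq
\left|iG(t)e^{i\mathcal E_0t}-e^{-\Phi(t)}\right|\leq\sqrt3\,y_0\,t\left(g_0+\tfrac23\textstyle\int_0^t|\kappa|\right),
\label{green}
\eeq
with the independent-boson exponent~\cite{Mahan}
\beq
\Phi(t)=\sum_{\mu=0,\pm2}w_\mu\int d\w\,\rho(\w)\,\frac{1-i\w_\mu t-e^{-i\w_\mu t}}{\w_\mu^2}.
\eeq
Here $\w_\mu=\w-\mu\Omega$, $w_0=1/4$ and $w_{\pm2}=3/8$. The error vanishes for a deep trap, $V\to\infty$, at any fixed coupling. The limiting linewidth is $\tau(\Omega)/2$, and it counts bosons emitted by a molecule that stays in its pendular state.

The energy shift $\Delta\mathcal E_0$ remains finite in this limit, yet it does not enter the resonance. The condition $2\Omega=\w_k-\Delta\mathcal E_0$ of Ref.~\cite{Coquinot2026} must therefore be replaced by $2\Omega=\w_k$. The one-loop self-energy dresses the molecule before an emission but not after it, and the two shifts cancel in the full sum.

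Finally, we ask whether the locked motion is stable. We take $V>\tau(\Omega)$, $\delta<\pi/4$, and $\rho$ H\"older continuous near $2\Omega$. A libration proportional to $e^{-izt}$ in the plane of rotation solves the linearised Eq.~\eqref{cl} if
\begin{align}
M(z)&=2\sqrt{V^2-\tau(\Omega)^2},\label{secular}\\
M(z)&\equiv Iz^2+\Pi(z+2\Omega)+\Pi(z-2\Omega)-2\re\Pi(2\Omega).\nonumber
\end{align}
We call the motion unstable if there is a root with $\im z>0$, and stable otherwise. On the real axis, $\im M(\nu)$ is the difference of two Doppler sidebands,
\beq
D(\nu)=\tau(\Omega+\nu/2)-\tau(\Omega-\nu/2).
\eeq
The following criteria hold at every coupling strength (see SM Sec.~4).

(i) If $D(\nu)\geq0$ for all $\nu>0$, the motion is stable.

(ii) Suppose that $\rho$ is H\"older continuous, with $D<0$ on $(0,\nu_0)$ and $D>0$ on $(\nu_0,\infty)$. The motion is unstable if and only if $2\sqrt{V^2-\tau^2}<M(\nu_0)$.

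(iii) Suppose that $\rho$ vanishes above a band edge $\w_{\rm m}<2\Omega$ and is bounded away from zero on compact subsets of $(0,\w_{\rm m})$. Van Hove singularities are allowed. Set
\beq
V_-=\tfrac12\sup_{0\leq\nu<2\Omega-\w_{\rm m}}M(\nu),\qquad V_+=\tfrac12M(2\Omega).
\eeq
The motion is unstable for $V_-<V<V_+$, and stable for $V<V_-$ or $V\geq V_+$.

For the standard phonon spectra $\rho\propto\w^pe^{-c\w}$ and $\w^pe^{-c\w^2}$, case (i) covers the rising flank of the barrier and case (ii) the falling flank. Together with Eq.~\eqref{lag}, they give the complete diagram of existence and in-plane stability. For a finite band, case (iii) implies instability throughout
\beq
\max(\w_{\rm m},\Oloc)<2\Omega<\Oloc+\w_{\rm m}.
\label{second}
\eeq
This interval is never empty, and stronger coupling only enlarges the unstable region around it. It forms a second barrier. The steady torque vanishes there, but the drive creates a bath excitation and a libration quantum together, at the anomalous Doppler resonance $2\Omega=\w_k+\Oloc$.

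For the helium parameters of Ref.~\cite{Coquinot2026}, $B=3$~GHz and $V=6$~THz, we have $\Oloc\approx268$~GHz and $\varepsilon\approx0.022$. The dissipative window reported there, $60$--$135$~GHz, corresponds to an effective band edge $\w_{\rm m}\approx270$~GHz. Equation~\eqref{second} then gives $135<\Omega<269$~GHz, which contains the range $135$--$210$~GHz assigned to a stable quasiparticle.

This conclusion does not hinge on the choice of band edge. To first order in $\rho$, Eq.~\eqref{secular} gives the libration energy a growth rate $-\varepsilon D(\Oloc)$. For $\Omega>\Oloc/2$ the damping sideband lies above 536~GHz, beyond the end of the phonon--roton branch~\cite{Donnelly1981}, so the rate is $\varepsilon\,\tau(\Omega-\Oloc/2)$. The second barrier is thus a weaker copy of the first, shifted by 134~GHz. Growth is slow at its lower end and fastest between about 194 and 269~GHz. The corresponding golden-rule term is contained in the self-energy of Ref.~\cite{Coquinot2026}, but the instability it causes was not identified there.

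In summary, the molecule can be held at the rotational sound barrier only if the trap depth is at least the radiation torque, and this condition is sharp for a semiclassical rotor. Beyond the barrier, the next obstacle is a librational instability. Both effects can be sought in the amplitude and phase of the alignment signal that centrifuge experiments already record. Our results concern the linear-coupling model~\eqref{H}, which omits vortices and interactions between excitations. Equation~\eqref{main} holds at infinite times, whereas the converse holds over finite times that diverge as $\varepsilon\to0$. The state reached after the instability saturates remains to be determined.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{1}
\setcounter{equation}{0}
\renewcommand\thesection{\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}
\begin{center}
{\large\textsc{Supplemental Material}}
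\end{center}

\section{Energy balance}

Let $\n$ be the molecular axis and $H_{\rm B}=\sum\w_kb^\dagger_{k\mu}b_{k\mu}$. Set $g_k=\sqrt{5/4\pi}\,U_2(k)$ and $C_\mu=\sqrt{4\pi/5}\,Y_{2\mu}$. Then $\rho(\w)=\sum_kg_k^2\delta(\w-\w_k)$ and
\beq
\sum_\mu C_\mu(\n)C^*_\mu(\n')=P_2(\n\cdot\n'),\qquad C_2=\sqrt{3/8}\,\sin^2\theta\,e^{2i\phi}.
\label{add}
\eeq
Write $A(t)=\langle\sin^2\theta\,e^{2i(\Omega t-\phi)}\rangle$ and $a_t=t^{-1}\int_0^tA(s)ds$. Since $d\langle H\rangle/dt=\langle\partial_tH\rangle=\Omega V\im A$, the mean power up to time $t$ is $P_t=\Omega V\im a_t$. We bound the energy of the coherently emitted wave from above by the work done, and from below by $|a_t|^2$.

For the upper bound, introduce $c_{k\mu}=b_{k\mu}+g_kC_\mu^*(\n)/\w_k$. Because $\sum_\mu|C_\mu|^2=1$,
\beq
H=B\mathbf J^2-V\sin^2\theta\cos^2(\phi-\Omega t)+\sum_{k\mu}\w_kc^\dagger_{k\mu}c_{k\mu}-E_{\rm p}.
\eeq
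For mode amplitudes $f_{k\mu}$, let $|f|_\w^2=\sum\w_k|f_{k\mu}|^2$. At a given time set $f=\langle c\rangle_t$ and $H_f=\sum\w_k(c-f)^\dagger_{k\mu}(c-f)_{k\mu}$. Then
\beq
\langle H\rangle+V+E_{\rm p}\geq|f|^2_\w+\langle B\mathbf J^2+H_f\rangle .
\eeq
At $T=0$ we only use that the last term is nonnegative. At $T>0$ we take finitely many modes and denote by $\mathcal S$ the conserved entropy of the total state. The Gibbs variational principle and the Golden--Thompson inequality $\mathrm{Tr}\,e^{X+Y}\leq\mathrm{Tr}\,e^Xe^Y$~\cite{Golden1965} give
\beq
\langle B\mathbf J^2+H_f\rangle-T\mathcal S\geq-T\ln\mathrm{Tr}\left[e^{-B\mathbf J^2/T}e^{-H_f/T}\right]=-T\ln(Z_{\rm R}Z_{\rm B}).
\eeq
Here $Z_{\rm R}$ and $Z_{\rm B}$ are the partition functions of the free rotor and the free bath. The equality holds because, for each $\n$, $H_f$ is a displaced copy of $H_{\rm B}$. In both cases,
\beq
|\langle c\rangle_t|_\w^2\leq\mathcal F_0+tP_t,\qquad
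\mathcal F_0=\langle H(0)\rangle+V+E_{\rm p}-T\mathcal S+T\ln(Z_{\rm R}Z_{\rm B}).
\label{free}
\eeq
Our assumption on the initial state is that $\mathcal F_0$ stays finite in the continuum limit. This holds, for example, for a rotor state of finite energy times a thermal bath, since the bath terms then cancel.

The Heisenberg equation $i\dot b_{k2}=\w_kb_{k2}+g_kC_2^*$ gives
\beq
e^{i\w_kt}\langle b_{k2}\rangle_t-\langle b_{k2}\rangle_0=-i\sqrt{3/8}\,g_k\,\tilde A(\w_k-2\Omega),\qquad
\tilde A(\nu)=\int_0^tds\,e^{i\nu s}A(s).
\eeq
At all times $|\langle c\rangle-\langle b\rangle|_\w^2\leq E_{\rm p}$. The triangle inequality and Eq.~\eqref{free} therefore yield
\beq
\left[\frac38\int d\w\,\w\rho(\w)|\tilde A(\w-2\Omega)|^2\right]^{1/2}\leq\sqrt{\mathcal F_0+tP_t}+\sqrt{\mathcal F_0}+2\sqrt{E_{\rm p}} .
\label{upper}
\eeq
We take the continuum limit here, at fixed $t$.

For the lower bound, let $\chi(\nu)=\int_0^te^{i\nu s}ds$. Parseval's identity gives $ta_t=\int\tilde A\chi^*\,d\nu/2\pi$, together with $\int|\chi|^2d\nu/2\pi=t$ and $\int|\tilde A|^2d\nu/2\pi\leq t$. Since $|\chi|\leq2/|\nu|$, we also have $\int_{|\nu|>w}|\chi|^2d\nu/2\pi\leq4/\pi w$. Splitting the first integral at $|\nu|=w$ and applying the Cauchy--Schwarz inequality to each part,
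\beq
|a_t|\leq\left[\frac1{2\pi t}\int_{-w}^{w}|\tilde A|^2d\nu\right]^{1/2}+\frac{2}{\sqrt{\pi wt}} .
\eeq
Set $p_w=\frac{3\pi}{4}\inf_{|\w-2\Omega|\leq w}\w\rho(\w)$. With Eq.~\eqref{upper}, we obtain for all $t,w>0$
\beq
\sqrt{p_w}\left(|a_t|-\frac{2}{\sqrt{\pi wt}}\right)\leq\sqrt{P_t+\frac{\mathcal F_0}{t}}+\frac{\sqrt{\mathcal F_0}+2\sqrt{E_{\rm p}}}{\sqrt t}.
\eeq
Now let $t\to\infty$ along a sequence with $a_t\to a$, and then $w\to0$. Since $p_w\to\Omega\tau(\Omega)$, this proves Eq.~\eqref{main}. A further channel $\lambda$ only adds the constant $\frac{2\lambda+1}{4\pi}\sum_kU_\lambda^2/\w_k$, assumed finite, to $E_{\rm p}$.

Next, suppose that $T=0$ and that all modes have $\w_k\geq\w_{\min}>2\Omega$. With $L_z=\sum\mu\,b^\dagger_{k\mu}b_{k\mu}$, the rotating-frame energy is conserved and satisfies
\beq
\langle H-\Omega(J_z+L_z)\rangle\geq\frac B2\langle\mathbf J^2\rangle-\frac{\Omega^2}{2B}-V+\left(1-\frac{2\Omega}{\w_{\min}}\right)\langle H_{\rm B}\rangle-2\sqrt{E_{\rm p}\langle H_{\rm B}\rangle}.
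\eeq
The last term is the Cauchy--Schwarz bound on the interaction. Hence $\langle\mathbf J^2\rangle$, $\langle H_{\rm B}\rangle$ and $\langle H\rangle$ stay bounded, and $P=0$.

The helium value in the main text is an order-of-magnitude estimate. On one branch, $\tau=\frac{15}{8}U_2(k)^2/|d\w_k/dk|$, with $U_2(k)^2=(8nk^2\epsilon_k/5\w_k)\,\mathcal I_k^2$. Here $n$ is the density, $\epsilon_k$ the free-atom energy, and $\mathcal I_k=\int r^2U_2(r)j_2(kr)dr$. At $k=5$~nm$^{-1}$, the potential of Ref.~\cite{Coquinot2026} gives $|\mathcal I_k|\approx2.3$~GHz\,nm$^3$. Taking $n\approx22$~nm$^{-3}$, $\epsilon_k/\w_k\approx0.17$ and $d\w_k/dk\approx30$~GHz\,nm gives $\tau\approx50$~GHz.

\section{Locked rotor}

We follow the general strategy of expanding around a classical path~\cite{Hepp1974}, and control the error by an energy estimate. In a real basis of harmonics the interaction is $\C(\n)\cdot\X$. Here $\C\in\mathbb R^5$, and $\X=\sum_kg_k(\mathbf b_k+\mathbf b_k^\dagger)$ has five commuting components. By Eq.~\eqref{add},
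\beq
|\C(\n)-\C(\n')|^2=3\left[1-(\n\cdot\n')^2\right],
\qquad
|\n\times\nabla(\C\cdot\mathbf x)|\leq\sqrt3\,|\mathbf x|\quad(\mathbf x\in\mathbb R^5),
\label{lip}
\eeq
where the second relation is the infinitesimal form of the first.

Let $\n_c=(\cos\phi_c,\sin\phi_c,0)$. The wake of the prescribed past is the displacement $\langle\mathbf b_k\rangle_0=-ig_k\int_{-\infty}^0e^{i\w_ks}\,\C(\n_c(s))\,ds$. Integrals over the remote past carry the usual factor $e^{\eta s}$ with $\eta\to0^+$. Solving the Heisenberg equation of the bath gives $\X=\X_c+\delta\X$, where
\begin{align}
\X_c(t)&=-\frac23\int_0^\infty ds\,\kappa(s)\,\C(\n_c(t-s)),\nonumber\\
\delta\X(t)&=\bm\xi(t)-\frac23\int_0^tds\,\kappa(t-s)\left[\C(\n(s))-\C(\n_c(s))\right].
\label{dX}
\end{align}
The operator $\bm\xi$ is the free thermal field. In the seminorm $\|\mathbf O\|=\langle\mathbf O^\dagger\cdot\mathbf O\rangle^{1/2}$ it satisfies $\|\bm\xi\|=\sqrt5\,g_T$.

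Up to a constant, $\C(\n)\cdot\X_c=-\int_0^\infty\kappa(s)[\n\cdot\n_c(t-s)]^2ds$. The wake thus acts as a superposition of traps along the past orientations. Let $(n_1,n_2,n_3)$ be the components of $\n$ along $\n_c(t)$, $\mathbf e_z\times\n_c(t)$ and $\mathbf e_z$, so that $\sin^2\gamma=n_2^2+n_3^2$. For a trap at an angle $\alpha$ from $\n_c(t)$,
\beq
(n_1\cos\alpha+n_2\sin\alpha)^2=\cos^2\alpha-n_2^2\cos2\alpha-n_3^2\cos^2\alpha+n_1n_2\sin2\alpha .
\eeq
Up to a constant, the laser and the wake together give the potential $W=Kn_2^2+K_\perp n_3^2-Nn_1n_2$, with
\beq
K=V\cos2\delta+\re Q,\qquad K_\perp=\tfrac12\left[V+\Pi(0)+K\right],\qquad N=V\sin2\delta-\im Q=I\ddot\phi_c .
\label{W}
\eeq

We measure the deviation from the classical path by
\beq
h(t)=B\,\mathbf j^2+V\sin^2\gamma,\qquad\mathbf j=\mathbf J-I\dot\phi_c\,\mathbf e_z,\qquad y(t)=\sqrt{\langle h\rangle/V}.
\eeq
Thus $\|\sin\gamma\|\leq y$ and $\|\mathbf j\|\leq y/\varepsilon$. The rotor starts in the ground state of $h(0)$. Up to a constant,
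\beq
H=h+\dot\phi_cJ_z+(W-V\sin^2\gamma)+\C\cdot\delta\X+H_{\rm B}.
\eeq
In $d\langle h\rangle/dt=\langle\partial_th+i[H,h]\rangle$, the commutator with $\dot\phi_cJ_z$ cancels the explicit time dependence of $\sin^2\gamma$. For any function of $\n$ we have $i[f,\mathbf J]=-\n\times\nabla f$. Therefore
\beq
\frac{d\langle h\rangle}{dt}=B\langle\mathbf j\cdot\mathbf R+\mathbf R\cdot\mathbf j\rangle,\qquad
\mathbf R=-\n\times\nabla\left(W-V\sin^2\gamma+\C\cdot\delta\X\right)-N\mathbf e_z .
\eeq
The Cauchy--Schwarz inequality gives $\dot y\leq\varepsilon\|\mathbf R\|$.

The residual torque $\mathbf R$ depends only on the commuting operators $\n$ and $\delta\X$, so it can be bounded pointwise. The terms $(K-V)n_2^2+(K_\perp-V)n_3^2$ contribute at most $2[2V\sin^2\delta+|Q|+\Pi(0)]\sin\gamma$. The terms proportional to $N$ contribute at most $2|N|\sin\gamma$, because
\beq
|\n\times\nabla(n_1n_2)-\mathbf e_z|^2=\left|(-n_1n_3,\;n_2n_3,\;-2n_2^2-n_3^2)\right|^2=n_3^2+4n_2^2\sin^2\gamma\leq4\sin^2\gamma .
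\eeq
By Eqs.~\eqref{lip} and \eqref{dX}, the remaining term has seminorm at most
\beq
\sqrt3\,\|\delta\X\|\leq\sqrt{15}\,g_T+2\int_0^tds\,|\kappa(t-s)|\,y(s).
\eeq
Altogether,
\beq
\dot y\leq\varepsilon\Big[\sqrt{15}\,g_T+2\Lambda(t)\max_{s\leq t}y(s)\Big].
\eeq
Gr\"onwall's inequality, applied to $\max_{s\leq t}y(s)$, gives Eq.~\eqref{error} provided that $y(0)\leq y_0$.

To verify this, let $L=I\dot\phi_c(0)$, let $\ell$ be the even integer nearest to $L$, and set $q=1/\varepsilon$ and $p=\sqrt{\ell^2+q^2}$. We use the trial state $e^{i\ell\phi}\sin^p\theta\,|\cos\phi|^q$, with $\phi$ measured from $\phi_c(0)$. It contains only even $J$. Beta integrals give $\langle\cot^2\theta\rangle=1/2p$, $\langle\cos^2\theta\rangle=1/(2p+3)$, $\langle\tan^2\phi\rangle=1/(2q-1)$ and $\langle\sin^2\phi\rangle=1/(2q+2)$. Since $\sin^2\gamma\leq\cos^2\theta+\sin^2\phi$ and $p\geq q\geq1$,
\beq
\frac{\langle h\rangle}{B}\leq\frac p2+\frac{\ell^2+q^2}{2p}+\frac{q^2}{2q-1}\Big(1+\frac1{2p}\Big)+(\ell-L)^2+\frac q2\leq p+q+2\leq2q+|L|+3 .
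\eeq
Multiplying by $B/V$ gives $y(0)^2\leq y_0^2$.

For the crossing protocol, take a ramp with $|\ddot\phi_c|\leq\beta$ at all times. Then
\beq
|Q(t)-\Pi(2\dot\phi_c(t))|\leq\int_0^\infty ds\,|\kappa(s)|\min(2,\beta s^2).
\eeq
For integrable $\kappa$ this vanishes uniformly in $t$ as $\beta\to0$. If $V>\max\tau$ on the swept range, then $|I\ddot\phi_c+\im Q|<V$ for small $\beta$, and Eq.~\eqref{cl} can be solved for $\delta(t)$.

\section{Spectral line}

In the co-rotating frame the bare rotor Hamiltonian equals $h$ up to a constant, with $\n_c=\mathbf e_x$ and $\dot\phi_c=\Omega$. Its ground state $|0\rangle$ therefore has $\|\sin\gamma\|\leq y_0$. The Green's function is $G(t)=-i\langle\Psi|e^{-iH^{\rm RF}t}|\Psi\rangle$, with $|\Psi\rangle=|0\rangle|\mathrm{vac}\rangle$ and $H^{\rm RF}=H(0)-\Omega(J_z+L_z)$.

Let $H_0$ be $H^{\rm RF}$ with $\C(\n)$ replaced by $\C(\mathbf e_x)$. Under $H_0$ the rotor stays in $|0\rangle$. Each bath mode is an oscillator of frequency $\w_k-\mu\Omega$ under a constant force of squared strength $g_k^2|C_\mu(\mathbf e_x)|^2=g_k^2w_\mu$. The bath thus stays in a coherent state, whose overlap with the vacuum is $e^{-\Phi(t)}$~\cite{Mahan}. In that state each component of $\X$ has variance $g_0^2=\int\rho\,d\w$, and $|\langle\X\rangle|\leq\frac23\int_0^t|\kappa|$. Duhamel's formula and Eq.~\eqref{lip} give, in the Hilbert-space norm,
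\beq
\left\|\left(e^{-iH^{\rm RF}t}-e^{-iH_0t}\right)\Psi\right\|\leq\int_0^tds\left\|[\C(\n)-\C(\mathbf e_x)]\cdot\X\,e^{-iH_0s}\Psi\right\|\leq\sqrt3\,y_0\,t\left(g_0+\frac23\int_0^t|\kappa|\right).
\eeq
This proves Eq.~\eqref{green}. At long times $(1-\cos xt)/(x^2t)\to\pi\delta(x)$. The channels $\mu=0,-2$ contribute $o(t)$ to $\re\Phi$, because $E_{\rm p}$ is finite. For $\rho$ continuous at $2\Omega$, the linewidth is therefore $\lim2\re\Phi/t=\frac{3\pi}{4}\rho(2\Omega)=\tau/2$.

\section{Librational stability}

Inserting $\phi_c=\Omega t-\delta+\varphi(t)$ in Eq.~\eqref{cl} and linearising gives
\beq
I\ddot\varphi=-k_0\varphi-2\int_0^\infty ds\,\kappa(s)\cos(2\Omega s)\left[\varphi(t)-\varphi(t-s)\right],\qquad k_0=2V\cos2\delta>0.
\eeq
For $\varphi\propto e^{-izt}$ this is Eq.~\eqref{secular}. We use the variable $u=z^2$, so growing modes are roots with $u\notin[0,\infty)$. From $\Pi(z)=\frac1\pi\int_{-\infty}^\infty d\w\,\tau(\w/2)/(\w-z)$ we obtain
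\beq
M(z)=\tilde M(u)=Iu-2\re\Pi(2\Omega)+\frac1\pi\int_0^\infty ds\,\frac{D(\sqrt s)}{s-u},\qquad\tilde M(0^-)=0 .
\eeq
In case (i), $\im\tilde M$ has the sign of $\im u$. Moreover, $\tilde M$ is increasing on $u<0$, hence negative there. So $\tilde M=k_0$ has no growing root.

In cases (ii) and (iii), $D$ changes sign once, at $\nu_0$. In case (iii), $D(\nu)=\tau(\nu/2-\Omega)$ for $\nu>0$, so $\nu_0=2\Omega$, and $k_0=2V$. Define
\beq
u_0=\nu_0^2,\qquad m=M(\nu_0)-k_0,\qquad\sigma(s)=\frac{D(\sqrt s)}{\pi(s-u_0)}\geq0,\qquad S(u)=\int_0^\infty\frac{\sigma(s)\,ds}{s-u}.
\eeq
The weight $\sigma$ is integrable, by H\"older continuity in case (ii) and by $E_{\rm p}<\infty$ in case (iii). Since $\tilde M(u)-\tilde M(u_0)=(u-u_0)[I+S(u)]$, the growing modes are the zeros outside $[0,\infty)$ of
\beq
F(u)=\frac{k_0-\tilde M(u)}{u_0-u}=I+S(u)-\frac{m}{u_0-u}.
\label{F}
\eeq
If $m\leq0$, then $\im F$ has the sign of $\im u$, and $F>0$ for $u<0$. The motion is stable.

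Suppose now that $m>0$. Call a point $u\neq u_0$ with $\im u\geq0$ \emph{critical} if
\beq
\int\frac{\sigma(s)\,ds}{|s-u|^2}\leq\frac{m}{|u_0-u|^2}\qquad\text{and}\qquad F(u)=0 .
\label{crit}
\eeq
For real $u$ the inequality reads $F'(u)\leq0$. We claim that there is exactly one critical point. This is an instance of a known property of generalised Nevanlinna functions~\cite{deSnoo2011}, and we include a short proof.

For uniqueness, suppose that $u_1\neq u_2$ are both critical. Subtracting $F(u_2)=0$ from $F(u_1)=0$ gives
\beq
\int\frac{\sigma(s)\,ds}{(s-u_1)(s-u_2)}=\frac{m}{(u_0-u_1)(u_0-u_2)} .
\eeq
By Eq.~\eqref{crit}, this saturates the Cauchy--Schwarz inequality, which requires $u_1=u_2^*$. That is impossible for distinct points of the closed upper half-plane.

For existence, note that $f(u)=u_0-m/[I+S(u)]$ maps the open upper half-plane holomorphically into itself. A fixed point of $f$ is a zero of $F$, and it is critical because $\im F=0$ gives equality in Eq.~\eqref{crit}. If there is no fixed point, Wolff's theorem~\cite{Shapiro1993} provides a point $x\in\mathbb R\cup\{\infty\}$ such that $f$ maps each disc tangent to the real axis at $x$ into itself. For $x=\infty$ these discs are the half-planes $\im u>v$. That case is excluded because $f(iv)\to u_0-m/I$ as $v\to\infty$. Hence $x$ is real and, for all $v>0$,
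\beq
|f(x+iv)-x|\leq v,\qquad I+S(x+iv)=\frac{m}{u_0-f(x+iv)}.
\label{wolff}
\eeq
If $x=u_0$, then $v|I+S(x+iv)|\geq m$, whereas dominated convergence gives $vS(x+iv)\to0$ as $v\to0$. So $x\neq u_0$. The imaginary part of Eq.~\eqref{wolff} gives
\beq
\int\frac{\sigma(s)\,ds}{(s-x)^2+v^2}\leq\frac{m}{|u_0-f(x+iv)|^2}.
\eeq
Letting $v\to0$ here and in Eq.~\eqref{wolff} shows that $x$ is critical.

Every zero of $F$ with $\im u>0$ is critical. If $F$ has negative zeros, the leftmost one is critical, because $F(-\infty)=I>0$. The motion is therefore unstable if and only if the critical point does not lie in $[0,\infty)$. The point $u=0$ is never critical, since $F(0^-)=k_0/u_0>0$. Nor is any point near which $\sigma$ is bounded away from zero, since the integral in Eq.~\eqref{crit} diverges there. In case (ii) this excludes all of $[0,\infty)$, which proves the criterion.

In case (iii), two ranges of $\nu=\sqrt u$ remain. For real $x>\w_{\rm m}$, the function
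\beq
\Pi(x)=-3\int d\w\,\frac{\w\rho(\w)}{x^2-\w^2}
\eeq
is negative, increasing and concave. For $\nu\geq2\Omega+\w_{\rm m}$ it follows that $\tilde M'\geq I$. A zero of $F$ there has $F'=\tilde M'/(u-u_0)>0$, with a one-sided derivative at the edge, and is not critical.

The other range is $\nu\leq2\Omega-\w_{\rm m}$. If $V>V_-$, then $F>0$ there by Eq.~\eqref{F}, and the motion is unstable. If $V<V_-$, then $F$ starts positive and changes sign. Its first zero has $F'\leq0$ and is the critical point, so the motion is stable. Since $m>0$ is equivalent to $V<V_+$, criterion (iii) follows.

To obtain Eq.~\eqref{second}, we use that $\Pi$ is even outside the band. Its concavity, sign and monotonicity give
\begin{align}
M(\nu)-I\nu^2&=\Pi(2\Omega+\nu)+\Pi(2\Omega-\nu)-2\Pi(2\Omega)\leq0\qquad(0\leq\nu<2\Omega-\w_{\rm m}),\\
M(2\Omega)-4I\Omega^2&=\Pi(0)+\Pi(4\Omega)-2\Pi(2\Omega)>0 .
\end{align}
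Hence $2V_-\leq I(2\Omega-\w_{\rm m})^2$ and $2V_+>4I\Omega^2$. As $2V=I\Oloc^2$, Eq.~\eqref{second} implies $V_-<V<V_+$. Both expressions above are linear in $\rho$, so scaling up the coupling raises $V_+$ and cannot raise $V_-$.

To first order in $\rho$, and away from singularities of $\Pi$, the root near $\Oloc$ has $\im z=-D(\Oloc)/2I\Oloc=-\varepsilon D(\Oloc)/2$. Twice this value is the energy growth rate quoted in the main text.

Finally, tilts out of the plane decouple at linear order by mirror symmetry, so they cannot remove these instabilities. Their stiffness is $2K_\perp$ from Eq.~\eqref{W}, plus the centrifugal term $I\Omega^2$. The tilted wake adds the force $2\int_0^\infty\kappa(s)\cos(\Omega s)\,n_3(t-s)\,ds$. The tilt frequencies are thus the zeros of
\beq
F_\perp(z)=I(\Omega^2-z^2)+V+V\cos2\delta+\Pi(0)+\re\Pi(2\Omega)-\Pi(z+\Omega)-\Pi(z-\Omega).
\eeq
We exclude growing tilts in two situations. For $\Omega>\w_{\rm m}$, the reduction~\eqref{F} applies with $\nu_0=\Omega$ and $m=-2V<0$, so tilts are stable at any coupling. Alternatively, suppose that $\Pi$ is continuous and $V>4\sup|\Pi|$. Then $\re F_\perp>0$ on the imaginary axis and on $[0,\Omega]$, while $\im F_\perp\leq0$ on $[\Omega,\infty)$. On the boundary of a large quarter disc, $F_\perp$ therefore avoids the open ray of argument $3\pi/4$. By the argument principle it avoids this ray inside as well, and by the open mapping theorem it has no zero there. Outside these two situations, our statements of stability refer to in-plane librations only.

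\end{document}
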